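\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[Homogeneity of symmetric parabolic structures]{An elementary proof of homogeneity of symmetric parabolic structures}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of a theorem of Gregorovi\v c: a regular parabolic geometry with an involutive smooth system of symmetries is homogeneous under the group generated by the symmetries, and is an extension of the corresponding reflexion space. First we obtain transitivity from the inverse function theorem, treating the group as an abstract group. Then we use transitivity to find its Lie group structure. The theory of reflexion spaces, on which the earlier proofs rest, is not needed.
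\end{abstract}

\maketitle

\section{Introduction}

This section fixes the notation for Cartan connections, parabolic geometries and their symmetries, and compares our argument with the known ones. The second section contains the proof of the main result of \cite{G}, which is Theorem 2.7 there and Theorem \ref{main} here.

All manifolds and Lie groups are second countable. Submanifolds are nonempty and embedded, but Lie subgroups need not be closed. We use the basic facts on subgroups, quotients and homogeneous spaces of Lie groups \cite[Chapters 19--21]{Lee} without comment.

\subsection{Cartan connections}

Let $(p:\mathcal P\to M,\omega)$ be a Cartan geometry of type $(L,P)$. Its curvature function is given for $u\in\mathcal P$ and $X,Y\in\mathfrak l$ by
\begin{equation}\label{curv}
\omega\bigl([\omega^{-1}(X),\omega^{-1}(Y)](u)\bigr)=[X,Y]-\kappa(u)(X,Y).
\end{equation}
An automorphism is a principal bundle automorphism preserving $\omega$. We call it a \emph{lift} of the diffeomorphism of $M$ that it covers. The only general theorem on Cartan geometries that we need is the following classical one.

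\begin{theorem}[{\cite[Theorem I.3.2]{Ko}, \cite[1.5.11]{CS}}]\label{aut}
If $M$ is connected, then the group $\Aut(\mathcal P,\omega)$ of all automorphisms is a Lie group acting smoothly on $\mathcal P$, and hence on $M$.
\end{theorem}

This includes second countability. Indeed, by \cite{Ko} an orbit map embeds the subgroup preserving a component of $\mathcal P$ into that component, and this subgroup has countable index.

The geometry is \emph{homogeneous} if a subgroup of this Lie group is transitive on $M$. Examples are obtained as follows, see \cite[1.5.15]{CS}.

\begin{definition}\label{ext}
Let $K$ be a closed subgroup of a Lie group $G$ with Maurer--Cartan form $\omega_G$. Let $i:K\to P$ be a Lie group homomorphism and $\alpha:\mathfrak g\to\mathfrak l$ a linear map such that
\begin{enumerate}
\item[(i)] $\alpha\circ\Ad(k)=\Ad(i(k))\circ\alpha$ for all $k\in K$,
\item[(ii)] $\alpha|_{\mathfrak k}=T_ei$,
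\item[(iii)] $\alpha$ induces an isomorphism $\mathfrak g/\mathfrak k\to\mathfrak l/\mathfrak p$.
\end{enumerate}
The \emph{extension} of $G\to G/K$ by $(i,\alpha)$ is the bundle $G\times_iP\to G/K$ with the unique Cartan connection whose pullback along $g\mapsto[g,e]$ is $\alpha\circ\omega_G$.
\end{definition}

\subsection{Parabolic geometries}

From now on $L$ is semisimple and $P$ is parabolic. Thus $\mathfrak l$ has a grading by subspaces $\mathfrak l_r$ with $\mathfrak p=\mathfrak l^0$, where $\mathfrak l^r=\bigoplus_{s\ge r}\mathfrak l_s$. The negative part is generated by $\mathfrak l_{-1}$, see \cite[3.1.2]{CS}, so $[\mathfrak l_r,\mathfrak l_{-1}]=\mathfrak l_{r-1}$ for $r<0$. The subbundle $T^{-1}M\subset TM$ is the projection of $\omega^{-1}(\mathfrak l^{-1})$.

\begin{definition}
The geometry is \emph{regular} if $\kappa(u)(\mathfrak l_r,\mathfrak l_s)\subset\mathfrak l^{r+s+1}$ for all $u\in\mathcal P$ and all $r,s<0$.
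\end{definition}

We assume neither that $\omega$ is normal nor that $L$ acts effectively on $L/P$.

\subsection{Smooth systems of symmetries}

We use the terminology of \cite{G}.

\begin{definition}
A \emph{symmetry} at $x\in M$ is a diffeomorphism of $M$ which has a lift, fixes $x$, and acts as $-\mathrm{id}$ on $T_x^{-1}M$. An \emph{involutive smooth system of symmetries} is a choice of a symmetry $S_x$ at each $x$ such that the map $S:(x,y)\mapsto S_xy$ is smooth and, for all $x,y\in M$,
\[
\text{(A1)}\ \ S_xx=x,\qquad \text{(A2)}\ \ S_xS_x=\mathrm{id},\qquad \text{(A3)}\ \ S_xS_y=S_{S_xy}S_x.
\]
\end{definition}

A connected manifold with a smooth map $S$ satisfying (A1)--(A3) is a \emph{reflexion space} in the sense of Loos \cite{Lo}.

For $|1|$-graded geometries, Zalabov\'a \cite[Section 3]{Z} proved homogeneity by showing that $x\mapsto S_xy$ has derivative $2\,\mathrm{id}$ at $y$. In general this holds only along $T^{-1}M$. The proof in \cite{G} therefore treats the orbits as submanifolds, and it draws on Loos' results about the torsion, the invariant connections, the geodesics and the leaf space of a reflexion space. The shortest version we know is given for CR geometries by Gregorovi\v c and Zalabov\'a \cite[Proposition 2]{GZ}. It quotes from \cite{Lo} the theorem that the symmetries generate a Lie group, and then applies Zalabov\'a's computation to an orbit. In both proofs, the difficult step is to know in advance that the symmetries generate a Lie transformation group.

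Theorem \ref{aut} does not give this directly. The group in question is not known to be closed, and the smoothness of $S$ on $M\times M$ does not obviously make $S_x$ a smooth function of $x$ with values in a Lie group. The latter point is the subject of \cite{IK}.

We avoid all of this by reversing the order of the steps. To prove transitivity, we need not know that an orbit is a manifold, because it suffices to look at a submanifold of the largest dimension inside it. This device comes from Krener's proof of Chow's theorem \cite{Kr}, and we combine it with Zalabov\'a's computation. Once transitivity is known, the symmetries form a single conjugacy class of involutions in a Lie group. The classical formula for transvections of a symmetric space then identifies the subgroup they generate. No result of \cite{G}, \cite{IK} or \cite{Lo} is used, nor is any form of Chow's theorem or the orbit theorem.

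\section{The group generated by a smooth system of symmetries}

Throughout this section, $(p:\mathcal P\to M,\omega)$ is a regular parabolic geometry over a connected manifold, $S$ is an involutive smooth system of symmetries, and $G$ is the group of diffeomorphisms of $M$ generated by all $S_x$. We fix $o\in M$ and write $h=S_o$.

Regularity enters only through the following standard fact.

\begin{lemma}\label{open}
A submanifold $N\subset M$ with $T^{-1}_yM\subset T_yN$ for all $y\in N$ is open.
\end{lemma}
\begin{proof}
Let $V\subset\mathfrak l$ be the subspace of those $X$ for which $\omega^{-1}(X)$ is everywhere tangent to $p^{-1}(N)$. By assumption $\mathfrak l^{-1}\subset V$. Suppose that $\mathfrak l^r\subset V$ for some $r<0$, and let $X\in\mathfrak l_r$, $Y\in\mathfrak l_{-1}$. The field $[\omega^{-1}(X),\omega^{-1}(Y)]$ is tangent to $p^{-1}(N)$, and $\kappa(u)(X,Y)\in\mathfrak l^r\subset V$ by regularity. So \eqref{curv} gives $[X,Y]\in V$, whence $\mathfrak l^{r-1}\subset V$. By induction $V=\mathfrak l$, so $\dim N=\dim M$.
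\end{proof}

In the next statement $G$ is just an abstract group. The proof uses neither (A2) nor (A3).

\begin{prop}\label{trans}
The group $G$ acts transitively on $M$.
\end{prop}
\begin{proof}
Let $O$ be an orbit. Among the submanifolds of $M$ contained in the set $O$ (points, for instance), choose one of the largest dimension and call it $N$. Let $y\in N$ and $X\in T_y^{-1}M$. Take a smooth curve $c:\mathbb R\to M$ with $c(0)=y$ and $c'(0)=X$, and consider the smooth map
\[
F:\mathbb R\times N\to M,\qquad F(t,z)=S_{c(t)}z,
\]
whose values lie in $O$. Differentiating $S_{c(t)}c(t)=c(t)$ at $t=0$ gives
\[
\partial_tF(0,y)=X-T_yS_y(X)=2X=T_yS_y(-2X).
\]
Therefore
\[
T_{(0,y)}F(\tau,v)=T_yS_y(v-2\tau X)\qquad\text{for }\tau\in\mathbb R,\ v\in T_yN.
\]
If $X\notin T_yN$, this linear map is injective. Then $F$ maps a neighbourhood of $(0,y)$ onto a submanifold of dimension $\dim N+1$ contained in $O$, contrary to the choice of $N$.

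So $X\in T_yN$, and $N$ is open by Lemma \ref{open}. Hence every orbit $O=\bigcup_{g\in G}gN$ is open. As $M$ is connected, there is only one.
\end{proof}

Now we can give $G$ its smooth structure. We treat at the same time the group $\tilde G\subset\Aut(\mathcal P,\omega)$ generated by all lifts of the symmetries $S_x$.

\begin{prop}\label{lie}
The group $G$ is a Lie group acting smoothly on $M$, and $\tilde G$ is a Lie subgroup of $\Aut(\mathcal P,\omega)$.
\end{prop}
\begin{proof}
Let $A$ be the group of all diffeomorphisms $a$ of $M$ which have a lift and satisfy
\begin{equation}\label{conj}
aS_x=S_{ax}\,a\qquad\text{for all }x\in M.
\end{equation}
Their lifts form a closed subgroup $\tilde A\subset\Aut(\mathcal P,\omega)$, and $A$ is the quotient of $\tilde A$ by the closed normal subgroup of lifts of $\mathrm{id}_M$. Thus $A$ is a Lie group acting smoothly on $M$. It contains $G$ by (A3), and $G$ is normal in $A$ by \eqref{conj}. By Proposition \ref{trans}, $A$ is transitive. Since $M$ is connected, so is the action of the identity component $A^0$. Hence every symmetry $S_x$ has the form $aha^{-1}$ with $a\in A^0$.

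By (A2), the Lie algebra of $A$ is the sum of the $\pm1$ eigenspaces $\mathfrak a^\pm$ of $\Ad(h)$. The span $\mathfrak g$ of $\Ad(A)\mathfrak a^-$ is $\Ad(A)$-invariant, so it is the Lie algebra of a connected normal Lie subgroup $G^0\subset A$. We claim that
\begin{equation}\label{two}
G=G^0\cup G^0h.
\end{equation}

For $X\in\mathfrak a^-$ we have
\[
\exp(2X)=\exp(X)\,h\exp(-X)\,h=S_{\exp(X)o}S_o\in G.
\]
Since $G$ is normal, $\mathfrak g$ thus has a basis $X_1,\dots,X_d$ whose one-parameter subgroups lie in $G$. The products $\exp(t_1X_1)\cdots\exp(t_dX_d)$ fill a neighbourhood of $e$ in $G^0$. This shows that $G^0\subset G$, and so $G^0\cup G^0h\subset G$.

Conversely, $A^0$ is generated by $\exp\mathfrak a^+$, which commutes with $h$, and by $\exp\mathfrak a^-$, which lies in $G^0$. So $h$ commutes with $A^0$ modulo $G^0$. Thus every symmetry $aha^{-1}$ lies in $G^0h$, and \eqref{two} follows because $h^2=e$. In particular, $G$ is a Lie subgroup of $A$ with identity component $G^0$.

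Finally, every lift of $\mathrm{id}_M$ is a quotient of two lifts of $h$, so $\tilde G$ is the full preimage of $G$ under the projection $\pi:\tilde A\to A$. It is therefore a Lie subgroup of $\tilde A$, isomorphic to the closed subgroup $\{(\varphi,g):\pi(\varphi)=g\}$ of $\tilde A\times G$.
\end{proof}

When automorphisms are determined by the diffeomorphisms they cover, we have $\tilde G=G$. This is the usual effective setting, and \cite{G} does not distinguish the two groups. The two propositions now yield the main result.

\begin{theorem}\label{main}
Let $(\mathcal P\to M,\omega)$ be a regular parabolic geometry of type $(L,P)$ over a connected manifold, with an involutive smooth system of symmetries $S$. Let $G$ and $\tilde G$ be the groups generated by the symmetries and by their lifts, let $K$ and $\tilde K$ be the stabilizers of $o\in M$ in them, and let $h=S_o$. Then:
\begin{enumerate}
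\item $G$ and $\tilde G$ are Lie groups and $M=G/K=\tilde G/\tilde K$. In particular, the geometry is homogeneous.
\item The involution $h$ is central in $K$, and $(M,S)$ is the reflexion space $G/K$ with $S_{fK}\,gK=fhf^{-1}gK$.
\item The geometry is an extension of this reflexion space, that is, it is isomorphic to an extension of $\tilde G\to\tilde G/\tilde K$.
\end{enumerate}
\end{theorem}
\begin{proof}
Both groups are Lie groups acting smoothly and transitively on $M$, by Propositions \ref{trans} and \ref{lie}. This proves (1). By \eqref{conj} we have $S_{fo}=fhf^{-1}$ for all $f\in G$, which proves (2).

Claim (3) is the standard description of a homogeneous Cartan geometry, see \cite[1.5.15]{CS} and \cite{H}. We include the argument. Fix $u\in p^{-1}(o)$ and let $\psi:\tilde G\to\mathcal P$ be the map $g\mapsto g(u)$. The formula $k(u)=u\,i(k)$ defines a Lie group homomorphism $i:\tilde K\to P$, and
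\begin{equation}\label{equiv}
\psi(gk)=\psi(g)\,i(k)\qquad\text{for }g\in\tilde G,\ k\in\tilde K.
\end{equation}
Since $\tilde G$ preserves $\omega$, the form $\psi^*\omega$ is left invariant. So it equals $\alpha\circ\omega_{\tilde G}$, where $\alpha=\omega_u\circ T_e\psi$.

Condition (i) of Definition \ref{ext} follows from \eqref{equiv} and the equivariance of $\omega$. Condition (ii) follows from \eqref{equiv} because $\omega$ reproduces the generators of fundamental vector fields. Condition (iii) holds because $p\circ\psi$ induces the diffeomorphism $\tilde G/\tilde K\to M$.

By \eqref{equiv}, the map $\Phi:\tilde G\times_iP\to\mathcal P$, $[g,b]\mapsto\psi(g)b$, is well defined. It is $P$-equivariant and covers this diffeomorphism, so it is an isomorphism of principal bundles. The Cartan connection $\Phi^*\omega$ pulls back along $g\mapsto[g,e]$ to $\psi^*\omega=\alpha\circ\omega_{\tilde G}$. Hence it is the connection of the extension by $(i,\alpha)$.
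\end{proof}

The underlying symmetric space can be read off as well. The centralizer $H$ of $h$ in $G$ contains $K$, and $h$ acts as $-\mathrm{id}$ on $\mathfrak g/\mathfrak h$. So $G/H$ with $S_{fH}\,gH=fhf^{-1}gH$ is a symmetric space, and $M\to G/H$ is a morphism of reflexion spaces.

We close by noting that in the non-effective case the symmetries must indeed be replaced by their lifts in (3).

\begin{example}
Take the homogeneous model $SL(2,\mathbb C)\to\mathbb CP^1$, and let $S_x$ be the half-turn of the round sphere about $x$. Then $G=SO(3)$ and $\tilde G=SU(2)$. Both lifts of a half-turn have order four, so the action of $G$ does not lift to an action by automorphisms, as it would on an extension of $G\to G/K$.
\end{example}

\end{document}
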